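\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exs}[Thm]{Examples}
\newcommand{\BoP}[1]{\noindent{\sc Proof#1: }}
\newcommand{\EoP}{\hfill$\Box$\vspace{6pt}}
\newcommand{\NoP}{\hfill$\Box$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Billiard knots in a triangular prism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a single convex polyhedron in which every knot and every link occurs as a billiard trajectory. Five faces are enough: the prism over a Baire generic right triangle has this property.
\end{abstract}

\section{Introduction to universal billiards}

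The study of closed billiard trajectories as knots goes back to Jones and Przytycki \cite{JP} and to Lamm \cite{La}. The list of problems in \cite{P} asks whether there is a convex polyhedral billiard in which every knot type can be realized. We show that there is one.

\begin{Def}{\rm
A {\sl billiard link} in a room $P\subset\R^3$ is a finite union of disjoint simple closed polygons in $P$ whose vertices are smooth points of $\partial P$ and which obey the law of reflection there. The room is {\sl universal} if every link is isotopic to a billiard link in it.
}\end{Def}

\begin{Exs}{\rm
1.) The cube is not universal, because its knots have Arf invariant zero \cite{JP,La}. Neither is the round cylinder: Lamm and Obermeyer \cite{LO} showed that its knots are periodic or ribbon.

\medskip\noindent
2.) Koseleff and Pecker \cite{KP} realized every link in a convex prism. The prism depends on the link, and it has one wall for each vertex of a polygonal diagram.

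\medskip\noindent
3.) Dehornoy \cite{D} constructed a universal room which is not convex. Pecker \cite{Pe} proved that every non-circular elliptic cylinder is universal. Both rooms have curved walls.
}\end{Exs}

Our result, Theorem \ref{main}, is that the prism over a right triangle is universal for a dense $G_\delta$ set of angles.

As in \cite{KP,Pe}, we fix a closed trajectory in the floor and select the number of maxima by Kronecker's theorem. In those papers the trajectory is deformed until its crossing times are rationally independent. A fixed polygon leaves too little freedom for this. We therefore control only a few crossings of a very long trajectory, and arrange that all the others cancel. Section 2 constructs the trajectory, Sections 3 and 4 show that the few crossings produce all links, and Section 5 shows that they can be changed independently.

Several ingredients have predecessors. Perpendicular beams in right triangles were studied in \cite{CHK,T}, and long trajectories in perturbed rational triangles in \cite{HS}. Doubled plane curves are combined with Kronecker's theorem in \cite{SV}. Section 3 is close in spirit to the potholder diagrams of \cite{EHLN}.

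\section{Long trajectories in a right triangle}

Let $T=T_\alpha\subset\mathbb C$ be the triangle with vertices $O=0$, $V_1=i/\sin\alpha$ and $V_2=1/\cos\alpha$, and put $u=e^{i\alpha}$. The reflections in its sides are
$$X\mapsto\bar X,\qquad X\mapsto-\bar X,\qquad X\mapsto 2u-u^2\bar X .$$
They generate a group $G$ of maps $\rho X+Y$ and $\rho\bar X+Y$, where $\rho=\pm u^d$ and $Y\in\Z[u^{\pm1}]$. A trajectory unfolds to a straight segment which crosses a chain of copies $g(T)$, $g\in G$. By a {\sl diagonal} we mean a trajectory from $O$ to $O$ which meets no vertex in between.

For the rest of the article fix
$$\alpha_0=p\pi/q\in(\pi/4,\pi/2),\qquad q=2Q+1\mbox{ prime},\qquad p<Q .$$
Such angles are dense in $(\pi/4,\pi/2)$. Constants in $O(\cdot)$ and $\asymp$ depend only on $\alpha_0$.

Take copies $T_0,\dots,T_{q-1}$ of $T_{\alpha_0}$. Glue $T_{2j}$ to $T_{2j+1}$ along the hypotenuse, and $T_{2j-1}$ to $T_{2j}$ along both legs. The result is a flat disc $\Sigma$ with $Q$ interior cone points $O_1,\dots,O_Q$ of angle $\pi$, which we call {\sl poles}. Its boundary has three corners $O,V_1,V_2$, and the angle at $V_1$ is $p\pi$.

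The horizontal direction of $T_0$ extends over $\Sigma$. The hypotenuse of $T_{2j}$ has normal $\pm e^{(2j+1)i\alpha_0}$, and the legs at $O_j$ have directions $\pm e^{2ji\alpha_0}$ and $\pm ie^{2ji\alpha_0}$. So exactly two sides of triangles are vertical: the leg $OV_1$ of $T_0$ and the hypotenuse of $T_{q-1}$. We call them the {\sl western} and the {\sl eastern side} of $\Sigma$. North is the direction towards $V_1$.

A {\sl leaf} is a horizontal segment in $\Sigma$ which avoids the vertices and has both ends on these two sides. A {\sl folded strip} is a rectangle modulo the point reflection in its centre, such that the centre is a pole and the vertical edge lies in the western or eastern side.

\begin{Lem}\label{strips}
The leaves joining the western to the eastern side fill a rectangle $S$ of some length $L$ and width $h>0$. The southern edge of $S$ has an endpoint $Z'$ which is not a vertex of $\Sigma$ and at which $S$ is adjacent to a folded strip. The northern edge has such an endpoint $Z''$ as well.
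\end{Lem}

\BoP{}
By Poincar\'e recurrence, almost every point of the two sides is the end of a leaf. By Gauss--Bonnet, two leaves from west to east enclose no pole. So these leaves fill a rectangle $S$ of width $h\ge0$. Again by Gauss--Bonnet, a leaf with both ends on one side cuts off exactly one pole $O_j$. The leaves which cut off $O_j$, if there are any, fill a folded strip. It occupies an interval of some length $h_j$ on its side. Its horizontal edge contains $V_1$ or $V_2$, since otherwise the strip could be widened.

Let $\ell$ be the length of the hypotenuse. Then $e_j=\ell\,|\cos(2j+1)\alpha_0|$ is the vertical extent of the hypotenuse of $T_{2j}$, for $0\le j\le Q$. The only rational relation between the $q$-th roots of unity is that their sum vanishes. Hence $e_0,\dots,e_{Q-1}$ are a basis of a lattice $\Lambda$, and $e_Q\in2\Lambda$. The $Q$ elements $e_{j-1}+e_j$ therefore form a basis of $\Lambda/2\Lambda$.

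In an unfolding, $O_j$ is the centre of a rhombus whose sides have vertical extents $e_{j-1}$ and $e_j$. Any two acute vertices are joined by a path of hypotenuses. Since $h_j$ is twice the vertical distance from $O_j$ to an acute vertex, $h_j\equiv e_{j-1}+e_j \pmod{2\Lambda}$. Measuring the two sides gives
$$e_0=h+\sum_{\rm west}h_j,\qquad e_Q=h+\sum_{\rm east}h_j .$$
Subtract, and note that $e_0-e_Q\equiv\sum_{j=1}^Q(e_{j-1}+e_j)$. It follows that every pole has a folded strip. If $h$ were zero, the eastern sum would vanish modulo $2\Lambda$ and would thus be empty. This is impossible, so $h>0$.

By Gauss--Bonnet there are $p$ poles north of $S$ and $Q-p$ poles south of it. Both numbers are positive. The finitely many folded strips tile the two sides outside $S$, so one of them abuts on $S$ from the north and one from the south.
\EoP

A leaf of $S$ is a trajectory which leaves the vertical leg perpendicularly and ends perpendicularly on the hypotenuse. In between it has no perpendicular reflection. It has an {\sl even} number of oblique ones, because each leads from some $T_j$ to $T_{j\pm1}$ and $q-1$ is even.

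Reflecting repeatedly in the western and eastern sides, we lay copies of $S$ end to end. A passage through one copy is a {\sl lap}. Laps are numbered consecutively, starting with $0$ or $1$, so that the even laps run from west to east in $\Sigma$. The {\sl level} of a point of $S$ is its distance from the southern edge. The same chains of triangles are defined for $\alpha$ near $\alpha_0$, and we keep these names for them.

\begin{Prop}\label{diagonal}
For all large $M$ of one parity there is an open interval of angles $\alpha=\alpha_0+O(M^{-2})$ for which $T_\alpha$ has a diagonal of the following form. It runs through $J\asymp M^{3/2}$ copies of the southern folded strip, then makes $M$ laps, and then runs through $O(M)$ copies of the northern folded strip.

Its level increases strictly during the laps and is $h(k/M)^2+o(1)$ in lap $k$. That lap begins at distance $kL+O(1)$ from the beginning of the first one.
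\end{Prop}

\BoP{}
For $\alpha\ne\alpha_0$ the lines which separate the laps pass through a common point $C$, and consecutive ones enclose the angle $\eta=q|\alpha-\alpha_0|$. We take $\alpha$ on that side of $\alpha_0$ for which $C$ lies to the south, and we measure levels by the distance from $C$.

In a folded strip the two copies of the vertical edge are exchanged by a point reflection, so they are parallel for every $\alpha$. The poles of successive copies are equally spaced on a line perpendicular to these edges, and we measure levels from that line. In these terms every vertex of every copy has moved by only $O(\eta)$.

Choose the first number and the parity of $M$ so that $Z'$ lies on the first separating line and $Z''$ on the last. Let $r',r''$ be their distances from $C$. Let $\delta'$ and $\delta''=\delta'+M\eta$ be the angles between the line $Z'Z''$ and the normals of these two lines. From $r'\cos\delta'=r''\cos\delta''$ we get
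$$\tan\frac{\delta'+\delta''}2\,\tan\frac{M\eta}2=\frac{r''-r'}{r''+r'} .$$
Here $r''-r'=h+O(\eta)$ and $\eta r'=L+O(\eta)$. For $\eta=O(M^{-2})$ this gives
\begin{equation}\label{slopes}
\delta'+\delta''=\frac{2h}{LM}+O(M^{-3}).
\end{equation}
As $\eta$ grows from $0$ to $3h/LM^2$, the angle $\delta'$ passes from about $h/LM$ to a negative value.

The southern poles lie at a distance $h'$ south of $Z'$ and at the distances $(2J+1)a'$ before it. The northern poles lie at a distance $h''$ north of $Z''$ and at the distances $(2J'+1)a''$ beyond it. The numbers $h',a',h'',a''$ depend smoothly on $\alpha$. For each integer $J\in[M^{3/2},2M^{3/2}]$ we can choose $\eta$ so that the line $Z'Z''$ hits the $J$-th southern pole. By (\ref{slopes}) it then reaches the level of the northern poles at the distance
$$h''\Bigl(\frac{2h}{LM}-\frac{h'}{(2J+1)a'}\Bigr)^{-1}+O(M^{-1})$$
beyond $Z''$, with the constants taken at $\alpha_0$. This changes by $O(M^{-1})$ when $J$ grows by one, and by an amount $\asymp M^{1/2}$ over the whole range. So for some $J$ it is within $O(M^{-1})$ of an odd multiple of $a''$. The line then misses a northern pole by $O(M^{-2})$, and the segment $\sigma$ between the two poles stays within $O(M^{-2})$ of the line.

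Every side of a triangle which is crossed by $S$, or by a half of an unfolded folded strip, has its endpoints on opposite sides of that strip. Our line has slope at least a constant times $M^{-3/2}$. It changes strips only at $Z'$ and $Z''$, which are not vertices. So it passes all these endpoints, except the two poles, on the correct side and at a distance at least a constant times $M^{-3/2}$. This exceeds all the errors $O(M^{-2})$. Hence $\sigma$ crosses the prescribed chain of triangles and is the unfolding of a diagonal.

In lap $k$ the slope is $\delta'+k\eta+O(\eta)$, and $\eta\sim2h/LM^2$. This gives the remaining assertions. They persist under a small change of $\alpha$.
\EoP

\section{Spiral diagrams}

\begin{Def}{\rm
A {\sl spiral diagram} is a closed braid diagram of the following kind. Its $n$ strands, the {\sl loops}, start on a ray, where they are numbered from the outside to the inside. They run counterclockwise through two discs $D_1$ and $D_2$, in each of which any two loops cross once. In $D_2$ the loop $k$ meets the others in the order $1,\dots,k-1,k+1,\dots,n$, and in $D_1$ in the opposite order. The crossings in the two discs are arbitrary.

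The set $\{1,\dots,n\}$ is divided into intervals, the {\sl blocks}. Within a block the end of loop $k$ is joined to the start of loop $k+1$. The end of the last loop is joined to the start of the first by a {\sl closing strand}, which passes over the other strands of the block.
}\end{Def}

The blocks correspond to the components. The next proof uses Alexander's theorem that every link is a closed braid, and Artin's combing $P_k=F_{k-1}\rtimes P_{k-1}$ of the pure braid group. Here $F_{k-1}$ is the free group of motions of the last strand around the others (see \cite{B}).

\begin{Prop}\label{spiral}
Every link has a spiral diagram.
\end{Prop}

\BoP{}
Write the link as the closure of a braid $\beta$. After conjugation, $\beta$ has the same permutation as some spiral diagram. We modify this diagram in $D_2$. Instead of crossing the loops $1,\dots,k-1$ once, the loop $k$ may zigzag across them, alternately inwards and outwards, while advancing in the direction of the braid. The inward passes have arbitrary crossings. Each outward pass lies entirely over or entirely under the $k-1$ loops.

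Go inwards under just one of these loops and return over all of them. This gives the standard generators $x_1,\dots,x_{k-1}$ of $F_{k-1}$. Go inwards over all and return under all. This gives $(x_1\cdots x_{k-1})^{-1}$. These elements generate $F_{k-1}$ as a semigroup. By combing, we can therefore choose the zigzags so that the modified diagram represents $\beta$.

We now build a larger spiral diagram. If a loop makes $r$ inward passes, replace it by a {\sl group} of $r$ consecutive loops. Add to each block a new first loop $f$ and a new last loop $l$. The {\sl pass} of a loop in a group is the part in $D_2$ on which it crosses the loops preceding the group. Taking the blocks in increasing order, list for each block the following arcs:
\begin{enumerate}
\item[(i)] The closed arc which starts along $l$ at the crossing of $f$ and $l$ in $D_2$, contains the closing strand, and returns to that crossing along $f$.
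\item[(ii)] In increasing order of $k$, whenever $k$ and $k+1$ lie in one group, the arc from the end of the pass of $k$ to the start of the pass of $k+1$.
\item[(iii)] The remainder of $l$ and $f$. After removal of (i) this is an arc from the end of loop $l-1$ to the start of loop $f+1$.
\end{enumerate}
None of these arcs crosses itself. Call the arcs (i) and (iii) upper. Call an arc (ii) upper or lower according to the corresponding outward pass. At a crossing which involves a listed arc, let the one that comes first in the list pass over if it is upper and under if it is lower. This is compatible with the rule for closing strands, because they belong to the arcs (i). Copy all other crossings from the modified diagram.

Now go through the list. When its turn comes, each arc is an overpass or an underpass, so it can be replaced by any other such arc with the same ends. Shrink (i) to a point. Replace (ii) by the direct arc between the passes of $k$ and $k+1$, which crosses only what is left of the loops preceding the group. Replace (iii) by a closing strand. No new arc crosses an arc that comes later in the list, so the process can be continued. It ends with the modified diagram.
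\EoP

\section{Links near a diagonal}

Let $c:[0,1]\to T$ be a diagonal from Proposition \ref{diagonal}, parametrized proportionally to arclength, and let $\sigma$ be its unfolding. The point reflections in the ends of $\sigma$ belong to $G$, and their product is a translation along $\sigma$. So a nearby parallel of $\sigma$ gives a closed trajectory, parametrized by $\R/2\Z$. It passes $c(t)$ on one side at time $t$ and on the other side at time $-t$.

For $j=1,\dots,\mu$ let $c_j$ be the trajectory given by the parallel at distance $j\varepsilon$ to the north. Put $z(t)={\rm dist}(t,2\Z)$. For an integer $m_j\neq0$ the curve
$$t\mapsto\bigl(c_j(t),\,z(m_jt+j\phi)\bigr)$$
is a closed billiard trajectory in $T\times[0,1]$, provided it avoids the edges. We denote the union of these $\mu$ curves by $K(m_1,\dots,m_\mu)$. We always take $\phi>0$ small and $\varepsilon>0$ much smaller. Away from the ends of $c$, the link $K_0=K(1,\dots,1)$ consists of $2\mu$ {\sl strands} $i=\pm1,\dots,\pm\mu$. The strand $i$ follows $c$ at the signed distance $i\varepsilon$ and has height $t+i\phi$.

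Let $\gamma$ be the leaf of $S$ at a level $y_0$. Since $\alpha_0>\pi/4$, it starts eastwards, turns right at a point $X_1$ of the hypotenuse, and then turns left at a point $X_2$ of the horizontal leg. It does not retrace any segment, because it has no interior perpendicular reflection. Two reflection points with different angles of incidence coincide for at most one level. So we may choose $y_0$, arbitrarily small, such that $\gamma$ visits $X_1$ and $X_2$ only once.

Fix a spiral diagram with $n$ loops and $\mu$ blocks, and let $j(a)$ be the block of the loop $a$. Fix an even number $\Delta>0$, choose even numbers $k_0=k_0(M)$ with $h(k_0/M)^2\to y_0$, and put
$$k_a=k_0+2^a\Delta\qquad(a=1,\dots,n).$$
As $M\to\infty$, the laps from $k_0$ to $k_n+2$ converge to $\gamma$, traversed back and forth. For $a<b$, the laps $k_a$ and $k_b$ cross once near $X_1$, and the laps $k_a+1$ and $k_b+1$ cross once near $X_2$. We call these crossings of $c$ {\sl marked}. They correspond to the crossings of the spiral diagram in $D_1$ and $D_2$.

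Near a marked crossing $K_0$ has $4\mu^2$ crossings. To {\sl switch} it means to change just one of these, namely the crossing of the strand $+j(a)$ on the earlier lap with the strand $+j(b)$ on the later lap.

\begin{Prop}\label{cable}
Let $M$ be large. In $K_0$, switch the marked crossings at which the spiral diagram has the loop with the smaller number on top. The result is the link of the spiral diagram.
\end{Prop}

\BoP{}
1) The strands lie on a thin ribbon. At either end of $c$, the turn of $c_j$ near $O$ crosses both strands of each $c_i$ with $i<j$, twice over or twice under. After removing these crossings, $K_0$ consists of $\mu$ concentric curves on the ribbon. The ribbon is monotone in height, so we may shorten it to the laps from $k_0$ to $k_n+2$. Let $D_1,D_2$ be discs around $X_1,X_2$ which contain the nearby crossings of these laps. Their radii tend to zero with $1/M$.

Regard the height as time. The link becomes a convoy of $2\mu$ points which follow each other along $c$. Two visits of these laps to the same point are separated by at least a whole edge. So we can increase $\phi$, without changing the diagram, until the gaps in the convoy are large compared with the discs. We keep the convoy short compared with the edges of $\gamma$.

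Record each switch by the vertical segment between the two strands, and call this segment a {\sl post}. We may apply any isotopy which avoids the posts and is fixed near their ends.

\medskip
2) Call a passage {\sl active} if it is made by the strand $+j(a)$, either through $D_1$ in lap $k_a$ or through $D_2$ in lap $k_a+1$. All passages through one disc are V-shaped. Later laps and higher strands run at larger levels, so the tips of the V's are ordered along the wall according to time.

A post which exists during an inactive passage joins an earlier and a later passage. It therefore stands inside the V, and the inactive passage can be pushed across the wall, out of the disc. Let $\Gamma$ be the part of $\gamma$ up to a point of its third edge, with detours around the two discs on the side of the wall. Then $D_1$ lies to the right of $\Gamma$ and $D_2$ to the left.

\medskip
3) Beyond the end of $\Gamma$ the convoy moves in the simply connected region $T\setminus(D_1\cup D_2)$. It always forms a short arc with at most one corner. Hence such an excursion is determined, up to homotopy, by the total angle through which the convoy turns.

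The turns at oblique reflections cancel on the way back. At the far end of $\gamma$ the convoy turns by almost $\pi$ towards larger levels. This is a left turn, because $\gamma$ has an even number of oblique reflections. So we may replace the excursion by a counterclockwise half turn at the end of $\Gamma$. On the vertical leg the convoy also turns towards larger levels, and this is a clockwise half turn.

\medskip
4) Straighten $\Gamma$ into the real axis, with $D_1$ to the south and $D_2$ to the north. The convoy now moves along the axis. Only an active point leaves it, and meanwhile stays in the open half-plane of its disc. So we can slide the convoy to a fixed position west of both discs, lengthening the paths of the active points within their half-planes.

The convoy then merely rotates back and forth between the directions $0$ and $\pi$. Its direction is $0$ during the active passages through $D_1$ and $\pi$ during those through $D_2$. By an isotopy supported near the convoy, we hold its direction at $\pi/2$. The paths which left it southwards at direction $0$, and those which left it northwards at direction $\pi$, now all leave it eastwards. The return of an active point from $D_1$ thus cancels against its departure for $D_2$.

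\medskip
5) What remains are $\mu$ concentric curves in a vertical plane. For $a=1,\dots,n$ in turn, the strand $+j(a)$ makes one counterclockwise loop through $D_1$ and $D_2$, east of this plane. The blocks occupy disjoint intervals of heights. Starting with the innermost curve, shrink the planar part of each curve to a segment which joins the end of its last loop to the start of its first. In projection this gives the closing strand.

Later loops enter $D_1$ on the inside and leave it on the outside. They enter $D_2$ on the outside and leave it on the inside. In $D_1$ the later passages reach the wall first, and in $D_2$ the earlier ones do. So we have obtained the spiral diagram with later loops always on top. The posts change the required crossings.
\EoP

\section{Changing the marked crossings}

From now on $u$ is transcendental. We identify the elements of $\Q(u)$ with rational functions, so that complex conjugation is $u\mapsto u^{-1}$.

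The point $C$ is the centre of a rotation in $G$ with linear part $u^{2q}$, and this rotation is a non-trivial translation at $\alpha_0$. Hence $C$ has a pole at $e^{i\alpha_0}$ and belongs to
$$\mathcal R=E^{-1}\Z[u^{\pm1}],\qquad E=u^q-u^{-q}.$$
We move the origin to $C$. By the exponents and coefficients of $F\in\mathcal R$ we mean those of $EF$.

Give each copy $g(T)$ along $\sigma$ an {\sl index} $k$. This is the number of its lap, or $0$ in the southern folded strips, or $M$ in the northern ones. The rotation above shifts the laps by two. So the linear coefficient of $g$ is $\pm u^{qk+O(1)}$, and $g(O)$ has exponents $qk+O(1)$. In the laps, $u^{-qk}g(O)$ belongs to a fixed finite set. The segment $\sigma$ is given by
$$X(t)=A+t\tau,\qquad \tau=u^{qM}B-A,$$
where $A,B\in\mathcal R$ have exponents $O(1)$. By Proposition \ref{diagonal}, $A=Jv+A_0$ with fixed $v\ne0$ and $A_0$, while $B\ne0$ has coefficients $O(M)$. For $\rho=\pm u^d$ put
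$$\Pi_\rho=\tau+\rho\bar\tau .$$

No $\Pi_\rho$ vanishes. Otherwise the sequence of coefficients of $\tau$ would be symmetric up to sign, whereas its lower group of terms is much larger than its upper group. So $c$ has no perpendicular reflection, and it retraces no segment.

A {\sl double point} is a pair $0<s<t<1$ with $c(s)=c(t)$, or a pair $s=t$ at which $c$ is reflected. There are finitely many. For each of them choose two different copies $g_s(T)$ and $g_t(T)$ which contain $X(s)$ and $X(t)$, and let $k\le k'$ be their indices. Then $f=g_tg_s^{-1}$ maps $X(s)$ to $X(t)$.

\begin{Lem}\label{times}
a) If $f$ preserves orientation, then every non-zero pole of $s$ or $t$ is a root of unity or a zero of $\tau$ or $\bar\tau$.

\noindent
b) If $f(X)=\rho\bar X+Y$ with $\rho=\pm u^d$, then
$$t-s=\frac{Y+\rho\bar Y}{\Pi_\rho},\qquad t+s=\frac{Y-\rho\bar Y+2(\rho\bar A-A)}{\Pi_{-\rho}} .$$
Moreover $d=q(k+k')+O(1)$, the exponents of $Y$ are $qk'+O(1)$, and those of $\rho\bar Y$ are $qk+O(1)$.
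\end{Lem}

\BoP{}
a) Let $f(X)=\rho X+Y$. Since $c$ retraces no segment, $\rho\ne\pm1$. Solve the equation $(t-\rho s)\tau=Y+(\rho-1)A$ together with its conjugate.

b) We have $t\tau-s\rho\bar\tau=Y+\rho\bar A-A$. Conjugate this, multiply by $\rho$, and take the sum and the difference of the two equations. Finally, $\rho$ is the product of the linear coefficients of $g_s$ and $g_t$, and $Y=g_t(O)-\rho\,\overline{g_s(O)}$.
\EoP

In case b) we say that the double point has {\sl type} $\rho$. The marked crossings are of this kind, with
$$d=q(k_a+k_b)+2\ \mbox{ near }X_1,\qquad d=q(k_a+k_b+4)-4\ \mbox{ near }X_2 .$$
The sums $k_a+k_b$ are distinct and even, and $q>3$. So different marked crossings have different exponents $d$.

Choose a constant $c_0$ such that, for $d\ge0$, the numerators in b) have exponents in $[-c_0,d+c_0]$. Let $\mathcal V_\rho$ be the $\Q$-vector space spanned by the quotients $F/\Pi_\rho$, where $F\in\mathcal R$ has exponents in this range.

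\begin{Lem}\label{private}
There is a constant $\theta\in(0,1)$ with the following property. Let $M$ and $d$ be large, $d\le\theta M$, and $\rho=\pm u^d$. Then every $\Q$-linear map $\mathcal V_\rho\to\R$ extends to a $\Q$-linear map $\Q(u)\to\R$ which vanishes on $1$, on the times in Lemma \ref{times}\,a), and on $\mathcal R/\Pi_{\rho'}$ for all $\rho'\ne\rho$.
\end{Lem}

\BoP{}
The Laurent polynomial $E\Pi_\rho$ has $2qM-d+O(1)$ non-zero roots, counted with multiplicity. It has at most $\kappa=O(1)$ terms, so by Vandermonde's determinant each multiplicity is less than $\kappa$.

Call a non-zero root {\sl private} if it is neither a root of unity nor a zero of $\tau$ or $\bar\tau$. Since $\Pi_\rho-\Pi_{\rho'}=(\rho-\rho')\bar\tau$, a private root is not a zero of any other $\Pi_{\rho'}$. So all the functions on which our map has to vanish are regular at the private roots. We count the roots which are not private.

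If a root is a zero of one of $\tau$ and $\bar\tau$, then it is a zero of both, and hence of $E^2(A\bar A-B\bar B)$. This Laurent polynomial has exponents $O(1)$. It is not zero, because the squares of the coefficients of $A$ add up to $\asymp M^3$ and those of $B$ to $O(M^2)$. So there are $O(1)$ roots of this kind.

Next, $E\Pi_\rho$ equals $-JE(v+\rho\bar v)$ plus terms whose coefficients have absolute sum $O(M)$. Let $\zeta$ be a root of unity at which $E(v+\rho\bar v)$ does not vanish. The value there is a non-zero algebraic integer, so it has modulus at least $1$ at some conjugate of $\zeta$. As $J\asymp M^{3/2}$, that conjugate is not a root of $E\Pi_\rho$, and then neither is $\zeta$. For large $d$ the Laurent polynomial $E(v+\rho\bar v)$ is not zero. Thus at most $d+O(1)$ roots of unity are roots of $E\Pi_\rho$.

Altogether there are at least $2qM-(\kappa+1)d-O(1)$ private roots, counted with multiplicity. For small $\theta$ this is more than $d+2c_0$. An element of $\mathcal V_\rho$ which is regular at all private roots must therefore be zero, and the extension exists by linear algebra.
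\EoP

We fix $y_0$ so small that $2q\sqrt{y_0/h}<\theta$. Then Lemma \ref{private} applies to the types of all marked crossings and to their negatives.

In $K_0$ a double point has the heights $s$ and $t$, up to the phases. The next lemma lifts both branches of one marked crossing to the ceiling and keeps the order of the branches everywhere else.

\begin{Lem}\label{lift}
Let $\Delta$ be large, and then $M$ large. Let $\xi=(s_\xi,t_\xi)$ be a marked crossing of type $\rho$. There are $\Q$-linear maps $\psi:\Q(u)\to\R$ with $\psi(1)=0$, depending affinely on two real parameters $a,b$, such that the new times $t^*=t+\psi(t)$ have the following properties.
\begin{enumerate}
\item[i)] $s_\xi^*=1+a$ and $t_\xi^*=1+b$.
\item[ii)] At double points which are not of type $\pm\rho$ we have $s^*=s$ and $t^*=t$.
\item[iii)] For $a=b=0$, every double point $s<t$ other than $\xi$ satisfies $z(s^*)<z(t^*)$.
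\item[iv)] At a reflection time, $t^*$ lies in $(0,1)$ and does not depend on $a,b$.
\end{enumerate}
\end{Lem}

\BoP{}
Let $k_\xi<k'_\xi$ be the indices of $\xi$, and let $f_\xi(X)=\rho\bar X+Y_\xi$. We have $Y_\xi\ne0$, because $s_\xi\ne t_\xi$. For $F\in\mathcal R$ put
$$w(F)=\sum_{|i|\le c_1}\lambda_i\cdot\bigl(\mbox{coefficient of }u^{qk'_\xi+i}\mbox{ in }F\bigr),$$
where the $\lambda_i$ are fixed, rationally independent real numbers. We choose the constant $c_1$ so large that every $Y$ from Lemma \ref{times}\,b) which shares an exponent with $Y_\xi$ has all its exponents in the range of this sum. Then $w(Y_\xi)\neq0$, and $w(Y)=\pm w(Y_\xi)$ only if $Y=\pm Y_\xi$.

To a double point of type $\pm\rho$ we assign the weight $\omega=\pm w(Y)/w(Y_\xi)$, with the same sign. Suppose that $\omega=1$. If the type is $\rho$, then $f=f_\xi$ and the double point is $\xi$. If it is $-\rho$, then $f=-f_\xi$, so the point reflection in $C$ belongs to $G$. This is impossible because $C$ has a pole. Hence $\xi$ is the only double point of weight $1$.

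By Lemma \ref{times}, $\omega\ne0$ implies $k'=k'_\xi+O(1)$ and $k=k_\xi+O(1)$. So the weights lie in a finite set which is independent of $\Delta$ and $M$. For large $\Delta$, reflection times have weight zero, and $w(\rho\bar Y)=0$ at all double points of type $\pm\rho$. For large $M$ also $w(A)=w(\rho\bar A)=0$.

Put $x=t_\xi-s_\xi$ and $\nu_\pm=b\mp(a+x/t_\xi)$. Apply Lemma \ref{private} to the two maps
$$\frac F{\Pi_{\pm\rho}}\ \longmapsto\ \Bigl(\frac1{t_\xi}-1\Bigr)\,{\rm Re}\frac F{\Pi_{\pm\rho}}+\nu_\pm\frac{w(F)}{w(Y_\xi)},$$
and let $\psi$ be the sum of the extensions. Then ii) holds. At a double point of type $\pm\rho$, Lemma \ref{times} gives
\begin{equation}\label{new}
s^*=\frac{s+\omega x}{t_\xi}+a\omega,\qquad t^*=\frac t{t_\xi}\pm b\omega .
\end{equation}
This proves i).

Let $\vartheta=L/|\tau|$. By Proposition \ref{diagonal}, the times in lap $k$ are $t_0+k\vartheta+O(\vartheta)$ for a fixed $t_0\geq0$. Times of index $0$ are at most $t_0+O(\vartheta)$. In particular $x\ge\Delta\vartheta-O(\vartheta)$, and $x/t_\xi\to0$ as $M\to\infty$. At a double point of type $\pm\rho$ we have $k+k'=k_\xi+k'_\xi+O(1)$. So for large $\Delta$
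$$s+t\le s_\xi+t_\xi+O(\vartheta)<2t_\xi .$$
If $\omega=0$, this means $s^*+t^*<2$. Together with $0<s^*\le t^*$ it proves iv), and also iii) for these double points.

If $\omega\ne0,1$ and $a=b=0$, then (\ref{new}) gives
$$t_\xi\,|1-t^*|=O(\vartheta),\qquad t_\xi\,|1-s^*|=|1-\omega|\,x+O(\vartheta).$$
Since $|1-\omega|$ is bounded below, the second quantity is the larger one for large $\Delta$. For large $M$ both new times are near $1$, where $z(t)=1-|1-t|$. So iii) holds here too.
\EoP

We use Kronecker's theorem in the following form \cite[Chapter III]{C}. Let $x,y\in\R^r$, and suppose that $\sum a_iy_i\in\Z$ for all integers $a_i$ with $\sum a_ix_i\in\Z$. Then $y$ lies in the closure of $\Z x+\Z^r$.

\begin{Prop}\label{switch}
Let $\Delta$ and $M$ be as in Lemma \ref{lift}. For every set of marked crossings there are $\phi$, $\varepsilon$ and odd integers $m_j$ such that $K(m_1,\dots,m_\mu)$ is a billiard link, isotopic to $K_0$ with exactly these crossings switched.
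\end{Prop}

\BoP{}
For the $i$-th component let $\psi_i$ be the sum of the maps of Lemma \ref{lift} over the given crossings. By ii), each double point is affected by at most one summand.

We choose the parameters as follows. Suppose that at $\xi$ the switch concerns the strand $+j$ on the earlier lap and the strand $+j'$ on the later lap. Put $R=3\mu\phi$ and
$$a_j=\phi-R-j\phi,\quad a_i=2R\ \ (i\ne j),\qquad b_{j'}=R-j'\phi,\quad b_i=0\ \ (i\ne j').$$

Give the strand $\pm i$ over $c(t)$ the height $z(t+\psi_i(t)\pm i\phi)$. At $\xi$ its distance from the ceiling is $|a_i\pm i\phi|$ on the earlier lap and $|b_i\pm i\phi|$ on the later lap. On the earlier lap this distance is $R-\phi$ for the strand $+j$ and more than $R$ for all other strands. On the later lap it is $R$ for the strand $+j'$ and at most $R-2\phi$ for all other strands. So the later lap stays on top, except at the one crossing to be switched.

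For small $\phi$, properties iii) and iv) show that at all other double points the strands are ordered as in $K_0$. They also show that the heights at reflection times lie in $(0,1)$.

The map $\psi_i$ is $\Q$-linear and $\psi_i(1)=0$. By Kronecker's theorem there is an integer $n_i$ such that $n_it$ is arbitrarily close to $\psi_i(t)/2$ modulo $1$, for all times $t$ of double points. Put $m_i=2n_i+1$. Then $z(m_it\pm i\phi)$ is arbitrarily close to the heights just prescribed. At the two ends of $c$ the heights are those of $K_0$, because $m_i$ is odd.

Finally let $\varepsilon\to0$. All intersections and reflections of the $c_i$ converge to double points or to the ends of $c$, so the strict inequalities persist. Thus $K(m_1,\dots,m_\mu)$ is embedded and avoids the edges of the prism. It has the same projection as $K_0$. Linear interpolation of the heights is an isotopy, except for one crossing change at each of the given crossings.
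\EoP

\section{A prism which contains all links}

\begin{Thm}\label{main}
Every link is a billiard link in $T_\alpha\times[0,1]$ for all $\alpha$ in an open and dense subset of $(0,\pi/2)$. Hence $T_\alpha\times[0,1]$ is universal for all $\alpha$ in a dense $G_\delta$ subset of $(0,\pi/2)$.
\end{Thm}

\BoP{}
The triangles $T_\alpha$ and $T_{\pi/2-\alpha}$ are congruent, so it suffices to treat $\alpha>\pi/4$. Let a link be given, and choose a spiral diagram for it by Proposition \ref{spiral}. Take any $\alpha_0$ as in Section 2, and choose $y_0$ and $\Delta$ as in Section 5. For large $M$, Proposition \ref{diagonal} gives an open interval of angles close to $\alpha_0$. It contains an $\alpha$ for which $e^{i\alpha}$ is transcendental. By Propositions \ref{cable} and \ref{switch}, the link is realized as some $K(m_1,\dots,m_\mu)$ in $T_\alpha\times[0,1]$.

Under a small change of $\alpha$ the diagonal persists and the curves $c_j$ vary continuously. Keeping $\phi$, $\varepsilon$ and the $m_j$ fixed, we obtain an isotopic billiard link. So the link is realized on open intervals arbitrarily close to every $\alpha_0$, and the $\alpha_0$ are dense. There are countably many link types, so the second assertion follows from Baire's theorem.
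\EoP

\begin{Cor}
There is a convex polyhedron with five faces in which every knot and every link is a billiard trajectory.\NoP
\end{Cor}

\begin{Rem}{\rm
A vertical rescaling preserves billiard trajectories in a prism, so the height plays no role. The proof does not single out an explicit angle. We do not know whether every transcendental $e^{i\alpha}$ gives a universal prism, or whether there is a universal tetrahedron. The question in \cite{P} about prisms over regular polygons is not decided by our argument.
}\end{Rem}

\end{document}
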